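# The global zero-inertia limit of anisotropic aggregation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the aggregation model of Evers, Fetecau and Ryzhik, each velocity solves an implicit equation whose roots can vanish or disappear. Vanishing inertia was proposed as the way to continue solutions, but this had been justified only along smooth branches and across one nondegenerate jump in the plane. For the tanh field of vision we prove that every zero-inertia limit solves the first-order model for all time and obeys an explicit jump rule. This holds in every dimension, for every number of particles and for all data. We show that the same statement is false for the linear field of vision. We also derive the continuum limit for general weights. For repulsive forces we prove that it is well posed and is attained at rate $O(\varepsilon)$. The proofs use a hidden gradient structure and the Ax–Schanuel theorem.

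## 1. The problem and the results

### 1.1 The model

Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$. Put $\hat z=z/|z|$ and $\hat 0=0$. Let $\operatorname{Sgn}v=\{\hat v\}$ for $v\neq0$, and $\operatorname{Sgn}0=\mathbb B$.

The radial force $k=-K'$ is bounded and Lipschitz on $[0,\infty)$, with $k(0)=0$ unless stated otherwise. The vision weight is $g\in C^1([-1,1])$, with $|g|\le1$. An individual at $x$ with heading $s\in\mathbb B$, in a population with distribution $\rho$, feels the force
$$F[\rho](x,s)=\int k(|z|)\,g(\hat z\cdot s)\,\hat z\;\rho(dy),\qquad z=x-y .$$
For $\mathbf x=(x_1,\dots,x_N)$ put $F_i(\mathbf x,s)=F[\frac1N\sum_j\delta_{x_j}](x_i,s)$. The first-order model of [EFR], including its convention for particles at rest, is
$$\dot x_i=v_i,\qquad v_i=F_i(\mathbf x,s_i),\qquad s_i\in\operatorname{Sgn}v_i .\tag{1}$$
The inertial model is
$$\dot x_i=v_i,\qquad \varepsilon\dot v_i=F_i(\mathbf x,s_i)-v_i,\qquad s_i=\sigma_\delta(v_i):=\frac{v_i}{\delta+|v_i|}.\tag{2}$$

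For $\delta=0$ this is the system of [EFR, EFS], which is undefined when a particle stops. We allow $\delta=0$ for solutions that never stop. Otherwise we take $\delta>0$, which is the regularization used in [EFR] to construct roots. Throughout, $\varepsilon_n,\delta_n\le1$ tend to zero **with no relation between them**. By a diagonal argument, one may also first let $\delta\to0$ at fixed $\varepsilon$.

Fix $M\ge\|k\|_\infty$ bounding the initial speeds. Then all speeds stay at most $M$.

Two families of weights are proposed in [EFR]: linear weights, and
$$g(u)=c^{-1}\big[1+\tanh(a(1-b/\pi-u))\big].$$
The second is the one used in [EFS]. We call $g$ *exponential* if $g(u)=P(e^{\alpha u})/Q(e^{\alpha u})$, where $\alpha\ne0$, $P$ and $Q$ are polynomials, and the denominator does not vanish on $[-1,1]$. Exponential weights include the tanh weights and are dense in $C^1$.

### 1.2 Previous results

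- Evers, Fetecau and Ryzhik [EFR] solve (1) as long as the velocities remain nonzero, nondegenerate roots. Along stable roots they obtain convergence of (2) from Tikhonov's theorem. Beyond breakdown their evidence is numerical.
- Evers, Fetecau and Sun [EFS] treat one jump in $d=2$, at a nondegenerate fold crossed transversally, with nonzero speed before and after. The classical local theory of folds is in [MR].
- Continuum zero-inertia limits are known for isotropic interactions [J, FS, CC]. Fetecau and Sun [FS] name the anisotropic case as a key motivation and leave it open.
- For gradient flows $\varepsilon\dot u=-\nabla\mathcal E(t,u)$ with a *prescribed* energy, pointwise compactness is known when critical points are isolated [AR]. It is also known when the critical set is totally disconnected at all but countably many times, a generic condition [ARS].

The last results do not apply to (2). Its interactions are nonreciprocal, it is singular at $v=0$, and the field seen by a particle depends on the unknown solution, so it cannot be assumed generic. We do borrow from [AR] the idea of getting compactness from the energy cost of fast transitions. I know of no earlier global result for (1), and of no continuum limit for it.

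### 1.3 The jump rule

Let $G'=g$ and $G(0)=0$. Our starting point is that the force is a gradient *in the heading*:
$$F=\nabla_s\Phi,\qquad \Phi[\rho](x,s)=\int k(|z|)\,G(\hat z\cdot s)\,\rho(dy).$$
Define $\Phi_i(\mathbf x,s)$ accordingly.

Freeze the positions. Call $s$ a *state* if $s\in\operatorname{Sgn}F(s)$, and then call $F(s)$ a *root*. The states are the Karush–Kuhn–Tucker points for maximizing $\Phi$ on $\mathbb B$.

The *turning flow* is
$$s'=A(s)F(s),\qquad A(s)=I-|s|\,\hat s\otimes\hat s .\tag{3}$$
The matrix $A$ is Lipschitz in $s$ and satisfies $0\le A\le I$. It is invertible inside $\mathbb B$ and is the tangential projection on the sphere. So (3) is a flow on $\mathbb B$, and $\Phi$ increases strictly along its nonconstant orbits. All $\alpha$- and $\omega$-limit points therefore lie in the set of rest points
$$Z=\{F=0\}\cup\{|s|=1,\ F=(F\cdot s)s\}.$$
The states are the points of $Z$ where $F\cdot s\ge0$.

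Write $a\preceq b$ if $b$ can be reached from $a$ by finitely many moves of the following kinds:

- move within a connected component of $Z$;
- move from a point of an orbit, or from one of its $\alpha$-limit points, to one of its $\omega$-limit points.

**Definition.** An *admissible solution* with data $(\mathbf x^0,\mathbf s^0)$ is a pair $(\mathbf x(t),\mathbf s(t))$ with the following properties, where $v_i=F_i(\mathbf x,s_i)$ and $E_i=\Phi_i(\mathbf x,s_i)$.

1. For **every** $t$, $s_i(t)\in\operatorname{Sgn}v_i(t)$ and $x_i(t)=x_i^0+\int_0^tv_i$. The functions $v_i$ and $E_i$ are right-continuous with left limits.
2. (*Jump rule.*) If $a$ and $b$ are cluster points of $s_i$ at $t$ from the left and from the right, then $a\preceq b$ for $\Phi_i(\mathbf x(t),\cdot)$. At $t=0$ take $a=s_i^0$.

### 1.4 Results

**Theorem 1 (global limit).** *Let $g$ be exponential, and let $d$, $N$ and $k$ be arbitrary. Let $(\mathbf x^n,\mathbf v^n)$ solve (2) with parameters $\varepsilon_n,\delta_n$, and suppose $(\mathbf x^n,\mathbf s^n)(0)\to(\mathbf x^0,\mathbf s^0)$. Then there are a subsequence and an admissible solution on $[0,\infty)$ such that:*

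- *$\mathbf x^n\to\mathbf x$ locally uniformly;*
- *$v_i^n(t_n)\to v_i(t)$ whenever $t_n\to t>0$ and $E_i$ is continuous at $t$, hence at all but countably many $t$;*
- *$E_i(t)+\Lambda t$ is nondecreasing, with $\Lambda=\Lambda(k,g,M)$, and every jump of $v_i$ strictly increases $E_i$.*

In particular, (1) has a global admissible solution for all data, whatever bifurcations, stops or accumulating jumps occur.

If $k(0)\neq0$, as for the Morse potential, the force is singular at collisions. Theorem 1 and Theorem 2 below then hold up to the first collision of the limit, with $\Lambda$ locally bounded in time.

Call a state $s$ with root $v$ *stable* if $D^2\Phi(s)-|v|I$ is negative definite on $v^\perp$. When $v=0$ this means on all of $\mathbb R^d$.

Call an admissible solution *regular* on $[0,T)$ if two conditions hold. First, the turning orbit of each $s_i^0$ tends to a stable state. Second, at each $t\in(0,T)$ the limits $a_i=s_i(t-)$ exist and are stable, except for at most one $i$, for which:

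- $a_i$ is *lost*: some neighbourhood of $a_i$ contains no state of $\Phi_i(\mathbf x(t)+h\mathbf w,\cdot)$ for small $h>0$ and $\mathbf w$ near $\mathbf v(t-)$;
- exactly one state $b\neq a_i$ satisfies $a_i\preceq b$, and it is stable.

**Theorem 2 (selection).** *Let $g$ be exponential. If an admissible solution is regular on $[0,T)$, then every admissible solution with the same data has the same $\mathbf x$ and $\mathbf v$ on $[0,T)$. The whole sequence in Theorem 1 then converges there.*

This covers the jump of [EFS], and it allows stopping and restarting.

The kinetic form of (2) is
$$\partial_tf+v\cdot\nabla_xf+\varepsilon^{-1}\nabla_v\cdot\big((F[\rho](x,\sigma_\delta(v))-v)f\big)=0,\qquad\rho=\int f\,dv.\tag{4}$$
For $\delta>0$ its kernel is Lipschitz. So each compactly supported initial probability measure gives a unique global solution, transported by characteristics [D]. Empirical measures of (2) are such solutions. The next theorem therefore includes $N\to\infty$ at any rate.

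**Theorem 3 (continuum limit).** *Let $g$ be arbitrary. Let $f^n$ solve (4) with parameters $\varepsilon_n,\delta_n$ and initial supports in a fixed compact set. Along a subsequence, the laws of the spatial characteristics converge to a law $\Pi$ on Lipschitz paths, with time marginals $\rho_t$, and $f^n_t\,dt\rightharpoonup f_t\,dt$. Moreover:*

1. *$\partial_t\rho+\nabla_x\cdot\int vf\,dv=0$. For a.e. $t$, the measure $f_t$ has marginal $\rho_t$ and is concentrated on the pairs $(x,v)$ with $v$ a root for $\Phi[\rho_t](x,\cdot)$.*
2. *Every path $x\in\operatorname{supp}\Pi$ has a heading $s(t)$ such that $\Phi[\rho_t](x(t),s(t))+\Lambda t$ is nondecreasing. For a.e. $t$, $s(t)$ is a state and*
$$\dot x(t)\in\operatorname{conv}C(t),$$
*where $C(t)$ is the connected component of the set of roots that contains $F[\rho_t](x(t),s(t))$. If $g$ is analytic, $s$ obeys the jump rule.*

Thus the implicit equation holds exactly at almost every time at which the roots are isolated. A limit path never averages over different components.

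**Theorem 4 (repulsive forces).** *Suppose $k>0$ on $(0,\infty)$ and $g'<0$. Then there is exactly one root $u[\rho](x)$. If $\rho_0$ has compact support not contained in a hyperplane, then*
$$\partial_t\rho+\nabla\cdot(\rho\,u[\rho])=0$$
*has a unique global narrowly continuous solution starting from $\rho_0$. Solutions of (4) with $\delta>0$ and initial support in a fixed compact set satisfy*
$$\sup_{t\le T}W_1(\rho^{\varepsilon,\delta}_t,\rho_t)\le C_T\big(W_1(\rho_0^{\varepsilon,\delta},\rho_0)+\varepsilon+\sqrt\delta\big).$$

The last result shows that the hypothesis on $g$ in Theorem 1 cannot be weakened to analyticity. It also shows that the convex hull in Theorem 3 is needed.

**Theorem 5 (failure for the linear weight).** *Let $d=3$, $N=8$, $g(u)=(1-u)/2$, and $K(r)=r^4/4-r^2/2$ for $r\le5$. There are $T>0$ and solutions of (2) on $[0,T]$ with $\delta=0$, without stops or collisions, with the following properties. Their initial data converge as $\varepsilon\to0$, and every limit of their trajectories violates (1) at every time in $(0,T)$.*

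In this example four particles circle a common axis at distance of order $\sqrt\varepsilon$. They merge in the limit, and their mean velocity is not a root.

Outside Theorems 2 and 4, I do not prove that the limit is independent of the subsequence.

## 2. Two structural lemmas

The kernels of $\Phi$ and $F$ are Lipschitz in $(z,s)$, because $k(0)=0$. All speeds are at most $M$. Hence each particle of (2), and each characteristic of (4), solves
$$\varepsilon\dot v=F(t,s)-v,\qquad s=\sigma_\delta(v),\qquad|v|\le M.\tag{5}$$
Here $\Phi$ and $F=\nabla_s\Phi$ are bounded by $M$ and are $\Lambda$-Lipschitz in $t$ and in $s$, with $\Lambda=\Lambda(k,g,M)$.

Define a fast time, a dissipation and an energy by
$$d\tau=\frac{dt}{\varepsilon(\delta+|v|)},\qquad D=\varepsilon\,\dot v\cdot\dot s,\qquad E=\Phi(t,s)-\int_0^{|v|}\frac{\delta r\,dr}{(\delta+r)^2}.$$
The last integral is at most $\delta\log(1+M/\delta)\le M$, and it tends to $0$ with $\delta$. The function $E$ is analogous to Hopfield's Lyapunov function [H].

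**Lemma 6.** *Solutions of (5) satisfy*
$$\frac{ds}{d\tau}=A(s)F(t,s)-\delta s,\qquad \Big|\frac{ds}{d\tau}\Big|^2d\tau\le D\,dt,\tag{6}$$
$$\int_{t_1}^{t_2}D\,dt\le E(t_2)-E(t_1)+\Lambda(t_2-t_1),\tag{7}$$
$$\int_0^T|F(t,s)-v|^2\,dt\le C(M,\Lambda,T)\sqrt\varepsilon .\tag{8}$$

*Proof.* The Jacobian of $\sigma_\delta$ at $v$ is $A(s)/(\delta+|v|)$, and $A(s)v=\delta s$. Hence
$$ds/d\tau=A(F-v)=AF-\delta s .$$
Also $D\,dt=(F-v)\cdot A(F-v)\,d\tau$ and $A\ge A^2$. This proves (6).

The integral in the definition of $E$ has time derivative $v\cdot\dot s$. So almost everywhere
$$\dot E\ge(F-v)\cdot\dot s-\Lambda=D-\Lambda,$$
which proves (7).

By (6), $|v||\dot s|\le\sqrt{MD/\varepsilon}$. Therefore
$$\varepsilon|\dot v|^2=\dot v\cdot(F-v)\le\frac d{dt}\Big(v\cdot F-\frac{|v|^2}2\Big)+\Lambda M+\Lambda\sqrt{MD/\varepsilon}.$$
Multiply by $\varepsilon$, integrate, and use Cauchy–Schwarz and (7). This gives (8). ∎

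Estimate (8) does not identify the limit, because the set of roots is not convex. The dissipation will prevent oscillation between components of $Z$. The next lemma handles motion within a component.

We use **Ax's theorem** [Ax, Theorem 3]. Let $u_1,\dots,u_r$, with $r\ge1$, be holomorphic germs at $0\in\mathbb C$, and suppose that no nontrivial rational linear combination of them is constant. Then
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(u_1,\dots,u_r,e^{u_1},\dots,e^{u_r})\ge r+1 .$$

**Lemma 7.** *(a) If $\Phi$ is analytic near $\mathbb B$, then $Z$ has finitely many components, and $\Phi$ is constant on each.*

*(b) Let $g$ be exponential and $\Phi(s)=\sum_{j=1}^ma_jG(e_j\cdot s)$, with any $a_j\in\mathbb R$ and $e_j\in\mathbb B$. Then $F$ is also constant on each component of $Z$. In particular, there are finitely many roots.*

*Proof.* The sets $Z_0=\{s\in\mathbb B:F=0\}$ and $Z_1=Z\setminus Z_0$ are bounded and semianalytic. Each is therefore a finite union of connected analytic submanifolds [BM, §2]. So it suffices to prove constancy along germs of analytic arcs $s(\cdot)$ in $Z_0$ or $Z_1$. On such arcs $F\cdot s'=0$, which gives (a).

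For (b), only arcs in $Z_1$ matter. Put $u_j=\alpha\,e_j\cdot s(\cdot)$. Let
$$\mathbb L=\mathbb C(e^{u_1},\dots,e^{u_m}),$$
a field of meromorphic germs. The coordinates of $F=\sum_j a_j\,g(e_j\cdot s)\,e_j$ belong to $\mathbb L$. On the arc, $F=Rs$ with $R\neq0$ and $R^2=F\cdot F\in\mathbb L$. So the coordinates of $s=F/R$, and hence all the $u_j$, are algebraic over $\mathbb L$.

Relabel so that $u_1,\dots,u_r$ is a maximal subfamily that is $\mathbb Q$-linearly independent modulo constants. Every $e^{u_j}$ is then algebraic over $\mathbb C(e^{u_1},\dots,e^{u_r})$. It follows that $\mathbb C(u_1,\dots,u_r,e^{u_1},\dots,e^{u_r})$ has transcendence degree at most $r$.

Ax's theorem forces $r=0$. So all the $u_j$ are constant, and hence so is $F$. ∎

## 3. The limit of one trajectory

Consider solutions $v_n,s_n$ of (5) with parameters $\varepsilon_n,\delta_n$. Assume that their fields $(\Phi_n,F_n)$ converge locally uniformly to $(\Phi,F)$, and that $\int_0^tv_n\to y(t)$ locally uniformly. Let $Z(t)$ be the rest set for $\Phi(t,\cdot)$. We often use the following immediate fact: every limit $(v,s)$ of pairs $(w_n,\sigma_{\delta_n}(w_n))$ satisfies $s\in\operatorname{Sgn}v$.

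By (7), $E_n+\Lambda t$ is nondecreasing. Using Helly's theorem and (8), pass to a subsequence along which:

- $E_n\to E$ pointwise;
- $F_n(t,s_n(t))-v_n(t)\to0$ for a.e. $t$;
- $s_n(t)$ converges for every rational $t\ge0$.

Let $s(\cdot)$ be a cluster point of $(s_n)$ in the compact product space $\mathbb B^{[0,\infty)}$. Thus, for any finite set of times, some further subsequence converges to $s$ at those times. In particular $E(t)=\Phi(t,s(t))$. We never need $s$ to be measurable.

**Proposition 8.**

*(a) For a.e. $t$, $s(t)$ is a state, and $\dot y(t)$ lies in the convex hull of the component of the root set containing $F(t,s(t))$.*

*(b) The cluster points of $s$ at $t$ from a given side lie in one component of $Z(t)$.*

*(c) If $\Phi(t,\cdot)$ is analytic near $\mathbb B$, the jump rule holds at $t$, with $a=s(0)$ when $t=0$.*

*(d) Suppose that, for every $t$, $F(t,\cdot)$ is constant on each component of $Z(t)$. Then all one-sided cluster points of $s$ are states, and $t\mapsto F(t,s(t))$ has one-sided limits. Let $v(t)$ be its right limit. Then $v_n(t_n)\to v(t)$ whenever $t_n\to t>0$ and $E$ is continuous at $t$.*

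*Proof.* Along any subsequence, call compact intervals $J_n$ *quiet at $t$* if they shrink to $t$, have length at least $\varepsilon_n$, and satisfy $\int_{J_n}D_n\to0$. By (7), the last condition is automatic if $E$ is continuous at $t$.

**Claim.** If the $J_n$ are quiet at $t$, every Hausdorff limit of $s_n(J_n)$ is a connected subset of $Z(t)$.

Put $X=A\,F(t,\cdot)$. By (6), $ds_n/d\tau=X(s_n)+o(1)$ uniformly on $J_n$. So $X(s_n)$ is uniformly Lipschitz in $\tau$. The $\tau$-length of $J_n$ is at least $1/(M+1)$.

Suppose $|X(s_n)|\ge\eta>0$ somewhere in $J_n$ for infinitely many $n$. Then $|ds_n/d\tau|\ge\eta/2$ on $\tau$-intervals of length bounded below. By (6), this contradicts $\int_{J_n}D_n\to0$. Hausdorff limits of compact connected sets are connected, so the claim follows.

**(a)** Fix $t$ at which $E$ is continuous, $y$ is differentiable, and $F_n(t,s_n(t))-v_n(t)\to0$. Take a subsequence with $s_n(t)\to s(t)$. Then $s(t)$ is a state.

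Choose $h_n\to0$ so slowly that $\sqrt{\varepsilon_n}/h_n\to0$ and the mean of $v_n$ over $J_n=[t,t+h_n]$ tends to $\dot y(t)$. These intervals are quiet. After extraction, $s_n(J_n)$ tends to a connected set $S\subset Z(t)$ containing $s(t)$. We may also assume that the normalized occupation measures of $(v_n,s_n)$ on $J_n$ converge.

By (8), the limit measure is concentrated on pairs $(F(t,p),p)$ with $p\in S$ a state. The mean of its first coordinate is $\dot y(t)$.

The continuous map $V(p)=(F(t,p)\cdot p)_+\,p$ equals $F(t,p)$ at states and vanishes on the rest of $Z(t)$. If $S$ contains a point that is not a state, then by connectedness $F\cdot p$ vanishes somewhere on $S$, so $0$ is a root. In all cases $V(S)$ is a connected set of roots. It contains $F(t,s(t))$, and $\dot y(t)\in\operatorname{conv}V(S)$.

**(b)** Let $t_m,t_m'\to t$ strictly from the same side, with $s(t_m)\to b$ and $s(t_m')\to b'$. Choose compact intervals $J_m\not\ni t$ that shrink to $t$ and contain $t_m,t'_m$ in their interiors. Since $E$ has one-sided limits, (7) gives
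$$\lim_m\limsup_n\int_{J_m}D_n=0 .$$
So we can choose $n_m\to\infty$ such that the $J_m$ are quiet and
$$s_{n_m}(t_m)\to b,\qquad s_{n_m}(t'_m)\to b',\qquad(t_m-\min J_m)/\varepsilon_{n_m}\to\infty.\tag{9}$$
The claim gives (b).

**(c)** Let $a$ and $b$ be as in the jump rule. By (b), $b\in Z=Z(t)$. Choose pieces of the curves $s_n$ over intervals shrinking to $t$, and parametrize them by $\tau$. This gives curves $\gamma_m:[0,\ell_m]\to\mathbb B$ with
$$\gamma_m(0)\to a,\qquad\gamma_m(\ell_m)\to b,\qquad\gamma_m'=X(\gamma_m)+o(1)\ \text{ uniformly}.$$
On windows of bounded length, these curves converge along subsequences to orbits of (3). We use the usual broken-orbit argument of Morse theory.

Let $Y$ be the closed set of subsequential limits of points on the $\gamma_m$. If $q\in Y\setminus Z$, its orbit cannot reach the rest point $b$ in finite time. So the parameter length remaining after the points approximating $q$ tends to infinity. Hence $Y$ contains the forward orbit of $q$ and its $\omega$-limit set.

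It follows that
$$\mathcal P=\{p\in Y\cap Z:a\preceq p\}$$
is nonempty. By Lemma 7(a), some $p\in\mathcal P$ maximizes $\Phi$ on $\mathcal P$. Let $C$ be its component in $Z$, and suppose $b\notin C$.

Take a closed neighbourhood $U$ of $C$ in $\mathbb B$ with $U\cap Z=C$. Along a subsequence, the curves pass through points tending to $p$ and afterwards leave $U$. Let $q\in Y\setminus Z$ be a limit of the first such exit points. The time from the visit near $p$ to the exit tends to infinity, because $p$ is a rest point. So the backward orbit of $q$ stays in $U$, and its $\alpha$-limit set lies in $C$.

Any $\omega$-limit point $p'$ of $q$ then belongs to $\mathcal P$ and satisfies $\Phi(p')>\Phi(p)$. This is a contradiction. So $b\in C$ and $a\preceq b$.

**(d)** By the claim and the hypothesis, the oscillation of $F_n(\cdot,s_n(\cdot))$ over quiet intervals tends to zero. Duhamel's formula for (5) then gives
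$$\sup_{r\in J_n}|v_n(t_n)-F_n(r,s_n(r))|\to0\quad\text{if }t_n\in J_n\text{ and }\frac{t_n-\min J_n}{\varepsilon_n}\to\infty.\tag{10}$$
In the situation of (9), this yields $v_{n_m}(t_m)\to F(t,b)$. So $b$ is a state. The one-sided limits of $F(t,s(t))$ exist by (b).

Now let $E$ be continuous at $t>0$, and let $t_n\to t$. Take rationals $r_m\downarrow t$. From any subsequence choose $n_m\to\infty$ with $|s_{n_m}(r_m)-s(r_m)|\to0$. The smallest intervals containing $r_m$, $t_{n_m}$ and $t_{n_m}-\sqrt{\varepsilon_{n_m}}$ are quiet. By (10),
$$v_{n_m}(t_{n_m})\to\lim_mF(r_m,s(r_m))=v(t).$$
The subsequence was arbitrary, so (d) follows. ∎

## 4. Proofs of Theorems 1–3

**Proof of Theorem 1.** By Arzelà–Ascoli, $\mathbf x^n\to\mathbf x$ locally uniformly along a subsequence. The fields $\Phi_i(\mathbf x^n(t),\cdot)$ and $F_i(\mathbf x^n(t),\cdot)$ then converge locally uniformly. Make the extractions of Section 3 for all $i$. By Lemma 7, every part of Proposition 8 applies, whichever configurations $\mathbf x(t)$ visits.

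For every $t$, replace $s_i(t)$ by one of the cluster points of $s_i$ at $t$ from the right. The new heading is always a state, by (d). It has no new one-sided cluster points, so the jump rule persists.

Its velocity and energy are the right limits of the old functions $F_i(\mathbf x,s_i)$ and $\Phi_i(\mathbf x,s_i)$. They are therefore right-continuous with left limits. The function $E_i+\Lambda t$ remains nondecreasing, and its continuity points in $(0,\infty)$ are unchanged.

Part (d) gives the convergence of the velocities. Dominated convergence then gives $x_i=x_i^0+\int v_i$.

If $a,b\in Z$ and $a\preceq b$, then $\Phi(a)\le\Phi(b)$. Equality forces $a$ and $b$ into one component, and then $F(a)=F(b)$. So every velocity jump strictly increases $E_i$.

If $k(0)\ne0$, freeze each $\mathbf x^n$ at its first collision and extract a limit $\mathbf x$. On each compact interval before the first collision of $\mathbf x$, the bounds following (5) hold for large $n$. All the arguments are local in time, so they apply there. ∎

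**Proof of Theorem 2.** A stable state $b$ has two properties.

(i) It is a strict local maximum of $\Phi$ on $\mathbb B$. So $\{b\}$ is a component of $Z$, and $b$ is not an $\alpha$-limit point of a nonconstant orbit. Hence $b\preceq b'$ implies $b'=b$.

(ii) States $s',s''$ near $b$, at nearby configurations $\mathbf x',\mathbf x''$, satisfy $|s'-s''|\le C|\mathbf x'-\mathbf x''|$. If $F(b)\ne0$, they are critical points on the sphere near a nondegenerate one, and the implicit function theorem applies. If $F(b)=0$, then $\Phi$ is uniformly concave near $b$. Monotonicity of $\operatorname{Sgn}$ gives, for the roots $v',v''$ and some $\kappa>0$,
$$0\le(v'-v'')\cdot(s'-s'')\le-\kappa|s'-s''|^2+C|\mathbf x'-\mathbf x''|\,|s'-s''| .$$

Let $(\tilde{\mathbf x},\tilde{\mathbf s})$ be another admissible solution. Let $t$ be maximal such that on $[0,t)$ the positions agree and the headings agree almost everywhere. Suppose $t<T$. We show that all headings of the two solutions have the same stable right limits at $t$.

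For $t=0$, and for each $i$ with $a_i$ stable, this follows from the jump rule and (i).

For an exceptional $i$, the right cluster points are states, so they lie in $\{a_i,b\}$. Only one of the two occurs, because $\Phi(a_i)<\Phi(b)$ and the energy has a right limit. If it were $a_i$, the configuration at time $t+h$ would be $\mathbf x(t)+h(\mathbf v(t-)+o(1))$. It would carry a state near $a_i$, which is impossible because $a_i$ is lost. So the right limit is $b$ for both solutions.

By (ii), $|\mathbf v-\tilde{\mathbf v}|+|\mathbf s-\tilde{\mathbf s}|\le C|\mathbf x-\tilde{\mathbf x}|$ just after $t$. Gronwall's lemma contradicts the maximality of $t$. ∎

*The jump of [EFS] is regular.* There $d=2$, and their function $H$ is $\partial_\theta\Phi$ on the circle. It is nonnegative near the double zero $\theta^*$, and $\nabla_{\mathbf x}H\cdot\mathbf v>0$. So that state is lost.

Along (3) we have $(1-|s|)'=-(1-|s|)\,F\cdot\hat s$. The speed at $\theta^*$ is positive, so any orbit leaving $\theta^*$ lies on the circle. It is therefore the arc to the next zero $\tilde\theta$, which is stable by their hypotheses.

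**Proof of Theorem 3.** The laws $\Pi_n$ of the spatial characteristics are carried by a fixed compact set of $M$-Lipschitz paths. Extract $\Pi_n\rightharpoonup\Pi$. Then $W_1(\rho^n_t,\rho_t)\to0$ locally uniformly in $t$, so the fields converge locally uniformly.

Lift $f^n_t\,dt$ to the variables $(t,x,v,s)$ by $s=\sigma_{\delta_n}(v)$, and extract a weak limit. It is concentrated on $\{s\in\operatorname{Sgn}v\}$. Integrating (8) over the characteristics shows that it is also concentrated on $\{v=F[\rho_t](x,s)\}$. The continuity equation is linear in $f^n$ and passes to the limit. This proves statement 1.

Every neighbourhood of a path in $\operatorname{supp}\Pi$ has positive $\Pi_n$-measure for large $n$. So each such path is a locally uniform limit of characteristics. Apply Section 3 and Proposition 8(a),(c) to these characteristics. If $g$ is analytic on $[-1,1]$, then $\Phi[\rho](x,\cdot)$ is analytic near $\mathbb B$, as (c) requires. This proves statement 2. ∎

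## 5. Proof of Theorem 4

**The root is unique.** For a unit vector $\xi$,
$$-\xi\cdot D_s^2\Phi\,\xi=\int k(|z|)\,|g'(\hat z\cdot s)|\,(\hat z\cdot\xi)^2\,\rho(dy)\ge0.\tag{11}$$
So $\Phi$ is concave, and the states are exactly its maximizers. If a state $s$ has root $v\neq0$, then for every other $s'\in\mathbb B$,
$$\Phi(s')\le\Phi(s)+v\cdot(s'-s)<\Phi(s).$$
So the root $u[\rho](x)$ is unique. It is bounded by $M$ and has closed graph, so it is continuous. Theorem 3(1) now gives a global solution of the limit equation.

**Concavity stays uniform.** The support of any solution spreads at speed at most $M$. Let $V_\xi(t)$ be the variance of $\xi\cdot x$ under $\rho_t$. Since $k(r)\le r\operatorname{Lip}k$,
$$|\xi\cdot u(x)|\le\operatorname{Lip}k\int|\xi\cdot(x-y)|\,\rho(dy).$$
Cauchy–Schwarz gives $\dot V_\xi\ge-2\sqrt2\,(\operatorname{Lip}k)\,V_\xi$. So $V_\xi\ge4m$ on $[0,T]$ for some $m>0$ and all unit $\xi$.

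Fix a ball containing all the supports up to time $T$. There is $\eta>0$ with the following property. Every $\rho'$ supported in this ball, and within $W_1$-distance $\eta$ of some $\rho_t$ with $t\le T$, has all these variances at least $2m$. For such $\rho'$ and any $x$,
$$\int_{|z|^2\ge m}(\xi\cdot z)^2\rho'(dy)\ge m .$$
By (11), $D_s^2\Phi[\rho'](x,\cdot)\le-\kappa I$ for $x$ in the ball, with a uniform $\kappa>0$.

**The root is Lipschitz.** For such $(x,\rho')$ and $\delta>0$, Brouwer's theorem gives $u_\delta=F(\bar s_\delta)$ with $\bar s_\delta=\sigma_\delta(u_\delta)$. Let $u_0$ and $\bar s_0$ be the root and its state. Both $\sigma_\delta$ and $\operatorname{Sgn}$ are monotone. So, as in (ii) above, $u_\delta$ and $\bar s_\delta$ are unique and Lipschitz in $(x,\rho')$, uniformly in $\delta\ge0$. Moreover,
$$-\kappa|\bar s_\delta-\bar s_0|^2\ge(u_\delta-u_0)\cdot(\bar s_\delta-\bar s_0)\ge u_\delta\cdot\bar s_\delta-|u_\delta|\ge-\delta .$$
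Hence $|u_\delta-u_0|\le C\sqrt\delta$.

Every solution of the limit equation is thus transported by a Lipschitz field with Lipschitz dependence on $\rho$. Uniqueness follows by coupling characteristics, as in [D].

**The rate.** We work as long as $W_1(\rho_t^{\varepsilon,\delta},\rho_t)\le\eta$. Along a characteristic of (4), write $u,\bar s$ for $u_\delta,\bar s_\delta$ evaluated at $(x(t),\rho_t^{\varepsilon,\delta})$. They are Lipschitz in $t$, uniformly in $\varepsilon$ and $\delta$.

Put $w=v-u$ and $q=s-\bar s$. Let $\psi$ be a convex function with $\nabla\psi=\sigma_\delta$, and set
$$B=\psi(v)-\psi(u)-\bar s\cdot w .$$
Then $0\le B\le q\cdot w$. We also have
$$\dot B=q\cdot\dot v-\dot{\bar s}\cdot w,\qquad\varepsilon\dot v=F(s)-F(\bar s)-w .$$
Therefore
$$\varepsilon\dot B\le-B-\kappa|q|^2+C\varepsilon|w|,\qquad\varepsilon\tfrac d{dt}|w|^2\le-|w|^2+\Lambda^2|q|^2+C\varepsilon|w| .$$
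So $\mathcal L=B+\kappa\Lambda^{-2}|w|^2$ satisfies $\varepsilon\dot{\mathcal L}\le-\mathcal L/2+C\varepsilon^2$. It follows that
$$\big|v-u[\rho_t^{\varepsilon,\delta}](x)\big|\le C\big(e^{-t/(4\varepsilon)}+\varepsilon+\sqrt\delta\big).$$

Couple the initial positions optimally and apply Gronwall's lemma to the mean distance between characteristics. This gives the stated bound as long as $W_1\le\eta$. If its right-hand side is below $\eta$, the bound extends to $[0,T]$ by continuity. Otherwise it holds after enlarging $C_T$, because the supports are bounded. ∎

## 6. Proof of Theorem 5

Put $\beta(r)=r-1/r$ and $z_j=x_i-x_j$. Then
$$F_i(\mathbf x,s)=\frac1{16}\sum_{j:\,z_j\neq0}\Big[(1-|z_j|^2)\,z_j+\beta(|z_j|)(z_j\cdot s)\,z_j\Big].$$
Consider solutions invariant under rotation by $\pi/2$ about the vertical axis, consisting of an outer and an inner square.

- One outer particle has position $X$, velocity $V$ and distance $L$ from the axis.
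- One inner particle has horizontal position $y$, height $h$ above $X$, and velocity $v=(v_H,v_3)$. Its heading is $s=(s_H,s_3)$.

We work near the *base configuration* $X=2e_1$, $h=0$, $y=0$.

**The inner force.** The vectors from the outer particles to the inner one are $(y-Ln_j,h)$, where the $n_j$ are horizontal unit vectors. They satisfy $\sum n_j\otimes n_j=2I$, and their odd moments vanish. For the three vectors from the other inner particles, in the horizontal plane,
$$\sum z_j=4y,\qquad\sum\frac{z_j\otimes z_j}{|z_j|}=|y|\big(\sqrt2\,I+2\,\hat y\otimes\hat y\big).$$
Expanding in $y$ gives
$$F_H=\Big(\lambda-\tfrac{\sqrt2}{16}|y|\Big)s_H-\Big(c+\tfrac18\,\hat y\cdot s_H\Big)y+O(|y|^2),\qquad F_3=\zeta+\mu s_3+O(|y|).$$
Here, with $\ell^2=L^2+h^2$,
$$\lambda=\tfrac18\beta(\ell)L^2,\qquad\mu=\tfrac14\beta(\ell)h^2,\qquad\zeta=\tfrac14(1-\ell^2)h,$$
and $c=c(L,h,s_3)=\frac12(L^2-1)+O(h)$ is a scalar. At the base configuration $\lambda=\frac34$, $c=\frac32$ and $\mu=\zeta=0$.

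Write $|y|=\sqrt\varepsilon\,p$ and $w=|v_H|$, and let $\theta$ be the angle from $y$ to $v_H$. For $p$ and $w$ in compact subsets of $(0,\infty)$, equation (2) gives
$$\sqrt\varepsilon\,\dot p=w\cos\theta,\qquad\sqrt\varepsilon\,\dot\theta=\Big[\frac pw\Big(c+\tfrac18|s_H|\cos\theta\Big)-\frac wp\Big]\sin\theta+O(\sqrt\varepsilon),\tag{12}$$
$$\varepsilon\dot w=\frac{\lambda w}{|v|}-w+O(\sqrt\varepsilon),\qquad\varepsilon\dot v_3=\zeta+\frac{\mu v_3}{|v|}-v_3+O(\sqrt\varepsilon).\tag{13}$$

**Three sinks.** Evaluate at the base configuration and drop the error terms.

- System (13) has the equilibrium $(w,v_3)=(\frac34,0)$, with Jacobian $-I$.
- For these values, (12) has the equilibrium $(p,\theta)=(w/\sqrt c,\pi/2)$. Its Jacobian has trace $-1/(8\sqrt c)<0$ and determinant $2c>0$.
- The outer particle feels the force $-7e_1+\operatorname{diag}(\frac{21}4+m,\,m,\,0)\hat V$, where $m=7\sqrt2/8$. Its velocity equation has the equilibrium $V=-Re_1$ with $R=\frac{49}4+m$. The Jacobian there is $\operatorname{diag}(-1,\,m/R-1,\,-1)$.

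All three equilibria are hyperbolic sinks. Each therefore has arbitrarily small ellipsoidal neighbourhoods on whose boundary the vector field points strictly inward.

**Trapping.** Choose such a neighbourhood $U_1\subset\{p>0\}$ for $(p,\theta)$. Then choose one, $U_2\subset\{w>0\}$, for $(w,v_3)$. Take it so small that the field (12) still points into $U_1$ for all $(w,v_3)\in U_2$. Finally choose $U_3\not\ni0$ for $V$.

By continuity, all three fields still point inward when $\varepsilon$ is small and $(X,h)$ lies in a small neighbourhood $O$ of its base value. Shrink $O$ so that $|\zeta|<\lambda-\mu$ on it.

Start with $X=2e_1$, a fixed small $h=h_0>0$, $\hat y=e_1$, and the remaining variables at the three equilibria. These data converge as $\varepsilon\to0$.

Speeds are bounded. So there is $T>0$, independent of $\varepsilon$, such that $(X,h)\in O$ and $h\ge h_0/2$ on $[0,T]$. During this time the solution remains in $U_1\times U_2\times U_3$. Hence it has no stops or collisions, and $|y|=O(\sqrt\varepsilon)$.

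**The limit.** In any limit the inner particles lie on the axis. By (8), the right-hand sides of (13) tend to zero in $L^2(0,T)$. Hence, in $L^2$,
$$|v|\to\lambda,\qquad v_3\to\lambda q,\qquad\text{where } q=\frac{\zeta}{\lambda-\mu}\in(-1,0).$$
So the limiting inner particles have the continuous nonzero velocity $\lambda q\,e_3$, whose heading is $-e_3$.

Equation (1) would require $\lambda q=\zeta-\mu$. But $\lambda q=\zeta+\mu q$, with $\mu>0$ and $q\ne-1$. So (1) fails at every time in $(0,T)$. ∎
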